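\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\XX}{\mathbb X}
\newcommand{\Cs}{\mathbb C^{\times}}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Y}{\mathcal Y}
\newcommand{\vv}{\mathsf v}
\newcommand{\ww}{\mathsf w}
\newcommand{\K}{\mathsf K}
\newcommand{\V}{\mathsf V}
\newcommand{\xx}{\mathsf x}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
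\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\init}{in}

\title{Fixed points of Coulomb branches and vertex functions\\ for arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the local geometry of the Coulomb branch of an arbitrary quiver gauge theory, and of its partial resolutions, at the torus fixed points. The fixed points correspond to the fixed components of the Nakajima quiver variety. A fixed point is nonsingular exactly when its component is a point, and its tangent weights are then given by real roots of a Kac--Moody algebra. This proves a conjecture of Dinkins, Krylov, and Lance, who had established it in finite type. The main tool is an analog for Coulomb branches of the reflection functors of quiver varieties.

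As an application, we prove the conjecture of Dinkins and Smirnov for all quivers and all framings: the vertex function of the Higgs branch at an isolated fixed point determines the character of the tangent space of the Coulomb branch at the dual point.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Vertex functions and 3d mirror symmetry}

A quiver with dimension vector $\vv$ and framing vector $\ww$ determines two symplectic varieties. The Higgs branch $X$ is the Nakajima quiver variety \cite{Nak}. The Coulomb branch $\M$ was defined by Braverman, Finkelberg, and Nakajima \cite{BFN1}. A cocharacter $\nu$ of the flavor torus acts on $X$ and gives a partial resolution $\M^\nu\to\M$. In turn, the stability condition $\theta$ of $X$ gives an action of $\Cs$ on $\M^\nu$.

According to 3d mirror symmetry, isolated points $p\in X^\nu$ should correspond to nonsingular $\theta$-fixed points $p^!\in\M^\nu$. Dinkins and Smirnov \cite{DS1} conjectured that curve counts in $X$ see the tangent space at $p^!$. Namely, a limit of Okounkov's vertex function \cite{Ok} at $p$ should be a product of $q$-binomial series, one for each repelling weight of $T_{p^!}\M^\nu$.

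The conjecture is known in type $A$ \cite{DS2,BD}. Dinkins and Jang \cite{DJ} proved it in type $D$ with minuscule framings, using the tangent weights computed by Krylov and Perunov \cite{KP}. In these cases the Coulomb branch has a second description, as a bow variety or as a slice in an affine Grassmannian. For a general quiver no such description is available, and the tangent weights were only conjectured \cite{DKL}. The goal of this paper is to compute them directly from the definition of $\M$, and to prove the Dinkins--Smirnov conjecture for every quiver.

\subsection{Reflections for Coulomb branches}

As usual, $\ww$ and $\vv$ encode weights $\lambda$ and $\mu=\lambda-\sum_i\vv_i\alpha_i$. The quiver varieties for $\mu$ and $s_i\mu$ are related by reflection functors. The two Coulomb branches have different dimensions, and it can happen that one is smooth and the other is not. Our first result explains how they are related.

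\begin{theorem}[Theorem~\ref{thm:refl}]\label{intro1}
Let $i$ be a vertex without loops, and suppose that $k=-(\mu,\alpha_i)$ satisfies $0<k\le\vv_i$. The Coulomb branch for $s_i\mu$ is isomorphic to a subvariety $Z$ of the Coulomb branch $\M$ for $\mu$, cut out by $2k$ monopole operators. The torus fixed points of $\M$ lie on $Z$, and along $Z$ the variety $\M$ is locally isomorphic to $Z\times\CC^{2k}$.
\end{theorem}

\subsection{Fixed points and their tangent spaces}

Iterating Theorem~\ref{intro1} reduces the study of fixed points to dominant $\mu$. Let $z_i$ be the coordinates on the Hamiltonian torus of $\M$, and let $t$ record the grading of $\CC[\M]$. For $k\ge 0$ put
\[
[k]=t^{k/2}+t^{k/2-1}+\dots+t^{1-k/2}\qquad(k\text{ terms}).
\]
Let $\Phi^+_\mu$ be the set of positive real roots $\gamma$ such that $k_\gamma:=-(\mu,\gamma)$ is positive.

\begin{theorem}[Theorem~\ref{thm:fixed}]\label{intro2}
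For a quiver without loops, $\M$ has a nonsingular torus fixed point if and only if $\mu$ is in the Weyl group orbit of $\lambda$. The cotangent space at this point has character
\[
\sum_{\gamma\in\Phi_\mu^+}(z^\gamma+z^{-\gamma})\,[k_\gamma].
\]
\end{theorem}

The ``if'' part and the character formula were conjectured by Dinkins, Krylov, and Lance \cite{DKL}, who proved them in finite type. We then show that near each fixed point, the partial resolution $\M^\nu$ looks like the Coulomb branch of another quiver. This leads to the following theorem, in which
\[
F(z)=\sum_{d\ge0}\frac{(\hbar)_d}{(q)_d}z^d=\prod_{j\ge0}\frac{1-\hbar zq^j}{1-zq^j}.
\]

\begin{theorem}[Theorem~\ref{thm:main}]\label{intro3}
Let the quiver, $\vv$, and $\ww$ be arbitrary, and let $\nu$ act nontrivially on every loop. The components of $X^\nu$ are in canonical bijection with the $\theta$-fixed points of $\M^\nu$. A component is a point $p$ if and only if the corresponding point $p^!$ is nonsingular. In that case
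\[
\lim_{a\to0}\V(z)|_{p,\,\nu(a)}=\prod_{\xi}F(\xi)\big|_{t=q/\hbar},
\]
where $\V$ is the vertex function of $X$ and $\xi$ runs over the $\theta$-positive weights of $T^*_{p^!}\M^\nu$.
\end{theorem}

\subsection{Consequences and related work}

Theorem~\ref{intro3} contains the product formulas of \cite{DS2,DJ}. It covers type $E$, nonminuscule framings, and affine and wild quivers. It is shown in \cite{DKL} that the statement of Theorem~\ref{intro2} determines the character of the unique irreducible module in category $\mathcal O$ of the quantized Coulomb branch. That result is now unconditional for all quivers without loops.

For a quiver with one vertex, Theorem~\ref{intro1} is a form of a duality studied by physicists \cite{GW,Ya}. Assel and Cremonesi \cite{AC} observed that this duality holds only near one vacuum. We compare Coulomb branches over the generic points of divisors, a method which comes from \cite{BFN1} and is developed in \cite{Web}. Embeddings of Coulomb branches which change $\lambda$, rather than $\mu$, were constructed by Muthiah and Weekes \cite{MW}. Our local model for $\M^\nu$ is the one derived in \cite{DKL} from a conjecture of Hilburn (see \cite{KPW}). We do not use or prove that conjecture. The criterion for the existence of a fixed point also follows from the Hikita isomorphism of the recent preprint \cite{OAI}, but our argument is independent of it.

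To compare the two sides in Theorem~\ref{intro3}, we need the vertex functions of zero-dimensional quiver varieties. A product formula for them was conjectured in \cite{DKL}, where a forthcoming proof in types $ADE$ by Nakajima, Okounkov, and Zhou is mentioned. We derive it in Section~\ref{sec:vertex} from a known hypergeometric transformation \cite{LSW,HYY,OS}. Applying such a transformation at a single vertex is familiar from work on Seiberg duality \cite{Zh}.

\subsection{Future directions}

The conjecture of \cite{DKL} makes sense for Coulomb branches with symmetrizers, which we do not treat. It would also be interesting to quantize Theorem~\ref{intro1}. Finally, the full mirror symmetry of vertex functions requires a definition of the vertex function of $\M^\nu$ for a general quiver. Theorem~\ref{intro3} provides the fixed point data which enter such a statement.

\subsection{Outline}

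Section~\ref{sec:background} recalls quiver varieties, vertex functions, and Coulomb branches. Section~\ref{sec:results} states the results in full and gives examples. Sections~\ref{sec:refl} and~\ref{sec:fixed} prove the first two theorems. The Coulomb side of the third is proved in Section~\ref{sec:res}, and the Higgs side in Section~\ref{sec:vertex}.

\section{Background}\label{sec:background}

\subsection{Quiver varieties}\label{ss:qv}

Let $Q=(I,E)$ be a finite quiver, with loops and multiple edges allowed. An edge $e$ goes from $e'$ to $e''$. Let $V_i$ and $W_i$ be vector spaces of dimensions $\vv_i$ and $\ww_i$, and put
\[
G=\prod_{i}GL(V_i),\qquad N=\bigoplus_{e}\Hom(V_{e'},V_{e''})\oplus\bigoplus_i\Hom(W_i,V_i).
\]
Let $T\subset G$ be the diagonal torus, $W$ the Weyl group, and $x_{i,a}$ the coordinates on $\ft=\operatorname{Lie}T$. The letter $\rho$ runs over the weights of $N$, with multiplicity, and $\beta$ runs over the roots of $G$.

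Let $\theta=\prod_i\det_i$. A point of $T^*N$ is $\theta$-stable if $\bigoplus V_i$ is generated by the images of the $W_i$. The quiver variety $X=X(\vv,\ww)$ is the quotient by $G$ of the stable part of the zero locus of the moment map. The flavor torus $\mathsf A$ is the product of $(\Cs)^E$ and the diagonal torus of $\prod_i GL(W_i)$. The torus $\mathsf T=\mathsf A\times\Cs_\hbar$ acts on $T^*N=N+\hbar^{-1}N^*$ and on $X$.

Let $\alpha_i$ be the standard basis of $\ZZ^I$, and set
\[
(\gamma,\bar\gamma)=2\sum_i\gamma_i\bar\gamma_i-\sum_e(\gamma_{e'}\bar\gamma_{e''}+\gamma_{e''}\bar\gamma_{e'}),\qquad (\mu,\gamma)=\ww\cdot\gamma-(\vv,\gamma).
\]
If there is no loop at $i$, put $s_i\gamma=\gamma-(\gamma,\alpha_i)\alpha_i$.

Suppose that $Q$ has no loops. Then it defines a Kac--Moody algebra with Weyl group $\mathcal W$. The vector $\ww$ defines an integrable module $L(\lambda)$, and the formula above is the pairing with $\mu=\lambda-\vv$. The variety $X$ is nonempty if and only if $\mu$ is a weight of $L(\lambda)$ \cite{Nak}. It is then connected \cite{CB} of dimension $2\ww\cdot\vv-(\vv,\vv)$. By \cite[Proposition 11.4]{Kac}, it is a point if and only if $\mu\in\mathcal W\lambda$.

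Fix $\nu:\Cs\to\mathsf A$, so that $G\times\Cs$ acts on $N$. For a dominant cocharacter $\sigma$ of $T$, let $\kappa=(\sigma,1)$ be the corresponding cocharacter of $T\times\Cs$. Put $L_\sigma=Z_G(\sigma)$ and $N_\sigma=N^\kappa$. This pair comes from a quiver $Q_\sigma$, whose vertices are the pairs $(i,n)$ such that $n$ is a weight of $\sigma$ on $V_i$. We mark the objects attached to it by the index $\sigma$. Then
\begin{equation}\label{eq:fixedX}
X^\nu=\bigsqcup_\sigma X_\sigma .
\end{equation}
We call $\nu$ \emph{admissible} if it acts nontrivially on each loop of $Q$. In that case no $Q_\sigma$ has a loop. For a cocharacter $\eta$ of $T$, put
\begin{equation}\label{eq:delta}
\delta_\sigma(\eta)=\tfrac12\sum_\rho\sgn(\rho(\kappa))\,\rho(\eta)-\tfrac12\sum_\beta\sgn(\beta(\sigma))\,\beta(\eta).
\end{equation}
This linear function is invariant under the Weyl group of $L_\sigma$. We may therefore regard it as a function on the root lattice of $Q_\sigma$.

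\subsection{Vertex functions}

The vertex function \cite[\S7]{Ok} counts quasimaps $\mathbb P^1\dashrightarrow X$ which are nonsingular at $\infty$. Its coefficient of $z^d$ is the pushforward to $X$ of the symmetrized virtual structure sheaf in degree $d$. It is equivariant for $\mathsf T$ and for the torus $\Cs_q$ which rotates $\mathbb P^1$.

We rescale the variables $z_i$ to remove the dependence on the polarization. If $V(z)$ is the vertex function of \cite[\S5]{DJ} and $\det N=\prod_i(\det V_i)^{b_i}$ as a character of $G$, we put $\V(z)=V\big((-q^{-1/2})^{b_i}z_i\big)$. In the localization formula for $\V$, a Chern root $x$ of $N-\fg$ of degree $d$ then contributes
\[
\{x\}_d=t^{d/2}\frac{(\hbar x)_d}{(qx)_d},\qquad t=q/\hbar,\qquad (x)_d=\prod_{j\ge0}\frac{1-xq^j}{1-xq^{j+d}}.
\]
We will use the identities
\begin{equation}\label{eq:braces}
\{x\}_{d+e}=\{x\}_d\{q^dx\}_e,\qquad \{\hbar^{-1}x^{-1}\}_{-d}=\{x\}_d,\qquad \lim_{x^{\pm1}\to0}\{x\}_d=t^{\pm d/2},
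\end{equation}
and the fact that $\{1\}_d=0$ for $d<0$. By the second identity, reversing an arrow does not change $\V$, apart from a change of coordinates on $\mathsf T$.

\subsection{Coulomb branches}

The Coulomb branch is $\M=\M(\vv,\ww)=\Spec\A$, where $\A=\A(G,N)$ is the convolution algebra of \cite{BFN1}. We use the following properties. The first three hold for any connected reductive group and any representation, and are proved in \cite[\S\S5--6]{BFN1}. The fourth is due to Weekes \cite{Wee}.

\begin{enumerate}
\item[(C1)] $\A$ is a finitely generated normal domain, free over $\CC[\ft]^W$. It is a Poisson subalgebra of $\bigoplus_{\eta}\CC(\ft)u^\eta$, where $\eta$ runs over the cocharacters of $T$ and $\{f,u^\eta\}=(\partial_\eta f)u^\eta$. The smooth locus of $\M$ is symplectic of dimension $2\dim T$.

\item[(C2)] For $\eta$ dominant and $f\in\CC[\ft]^{W_\eta}$, there is an element of $\A$ of the form
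\[
r_\eta(f)=\sum_{w\in W/W_\eta}w\left(f\,\frac{\prod_\rho\rho^{\max(0,-\rho(\eta))}}{\prod_\beta\beta^{\max(0,\beta(\eta))}}\,u^\eta\right)+\cdots .
\]
The omitted exponents lie in the $W$-orbits of dominant cocharacters smaller than $\eta$. These elements span $\A$. The associated graded algebra for the resulting filtration by dominant cocharacters is finitely generated.

\item[(C3)] Let $\xx\in\ft$ have centralizer $L$, and let $N^\xx$ be its kernel in $N$. Then $\A(G,N)$ and $\A(L,N^\xx)$ become the same subring after base change to the local ring of $\ft/W_L$ at $\xx$.

\item[(C4)] For a quiver, $\A$ is generated by $\CC[\ft]^W$ and the elements $M^\pm_\gamma(f)$ for $0<\gamma\le\vv$. Here $M_\gamma^\pm(f)=r_\eta(f)$, where $\eta$ has $\gamma_i$ entries equal to $\pm1$ at the vertex $i$ and its other entries are zero. The same holds for flavor deformations of $\A$.
\end{enumerate}

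We write $u^\eta=\prod u_{i,a}^{\eta_{i,a}}$. The torus $\K=(\Cs)^I$ acts so that $u_{i,a}$ has weight $z_i$, and $\theta$ is its diagonal cocharacter. There is also a grading by $\frac12\ZZ$, with
\[
\deg x_{i,a}=1,\qquad \deg u^\eta=\tfrac12\sum_\rho\rho(\eta).
\]
We record it by the variable $t$, and denote the corresponding torus by $\Cs_t$. The Poisson bracket has degree $-1$, and $r_\eta(f)$ can be chosen homogeneous if $f$ is. All of this structure is independent of the orientation of $Q$ \cite[\S6(viii)]{BFN1}.

We will use the following consequence of (C4).

\begin{enumerate}
\item[(C5)] Extend scalars from $\CC[\ft]^W$ to a flat domain, and let $h_i(y)$ be polynomials over it such that each $\prod_ah_i(x_{i,a})$ is invertible. Then $u_{i,a}\mapsto h_i(x_{i,a})u_{i,a}$ is an automorphism of the extended algebra. Indeed, it only changes the dressings $f$ of the generators.
\end{enumerate}

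A flat module over $\CC[\ft]$ is the intersection of its localizations at prime divisors. So inclusions between flat $\CC[\ft]^W$-algebras with the same fraction field can be checked at the prime divisors of $\ft$. There, (C3) reduces the question to rank one.

\begin{lemma}\label{lem:unique}
The variety $\M$ has at most one $\theta$-fixed point. Such a point lies over $0\in\ft/W$ and is fixed by $\K\times\Cs_t$. There is none if $\ww$ vanishes on a connected component of the support of $\vv$.
\end{lemma}

\begin{proof}
An unframed component gives a central cocharacter $\eta$ acting trivially on $N$. Then $u^\eta$ is an invertible function of nonzero $\theta$-weight, which proves the last claim. For $\xx\neq0$, the quiver of $(L,N^\xx)$ has an unframed component, so by (C3) there is no fixed point over $\xx$. At a fixed point over $0$, the values of all the generators in (C4) are determined.
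\end{proof}

We denote this point by $o$. We also need a standard splitting lemma.

\begin{lemma}\label{lem:split}
Let $f_1,\dots,f_r$ be functions and $\partial_1,\dots,\partial_r$ vector fields on a germ $(Y,y)$ of a complex space, with $\partial_af_b=\delta_{ab}$. Let $Y_0$ be the fiber of $(f_1,\dots,f_r)$ through $y$. Then the flows of the $\partial_a$ give an isomorphism $(Y,y)\cong(Y_0,y)\times(\CC^r,0)$.
\end{lemma}

\begin{proof}
For $r=1$ see \cite[Chapter 2]{Fi}. The fields $\partial_2,\dots,\partial_r$ restrict to the fiber of $f_1$, so we can iterate.
\end{proof}

By construction, the splitting is compatible with maps which intertwine the $f_a$ and the $\partial_a$. It is equivariant for a torus which fixes $y$, provided that the $f_a$ and $\partial_a$ are homogeneous.

\subsection{Partial resolutions}

Let $\tilde\A=\A(G\times\Cs,N)$, where $\Cs$ acts through $\nu$. Write $\tilde\ft=\ft\oplus\CC$, and let $m$ be the coordinate on the second summand. There is a grading $\tilde\A=\bigoplus_n\tilde\A_n$ by the last component of $\eta$, and $\{m,f\}=nf$ for $f\in\tilde\A_n$. The algebra $\tilde\A_0$ is a flavor deformation of $\A=\tilde\A_0/(m)$. Put
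\[
\Y=\Proj\bigoplus_{n\ge0}\tilde\A_n,
\]
and let $\Y_c$ be the fiber $m=c$. The partial resolution of \cite[\S3(ix)]{BFN1} is $\M^\nu=\Y_0$.

\section{Mirror symmetry at fixed points}\label{sec:results}

\begin{theorem}\label{thm:refl}
Let $i$ be a vertex without loops such that $k=-(\mu,\alpha_i)>0$, and put $\vv'=\vv-k\alpha_i$. If $\vv_i'<0$, then $\M(\vv,\ww)$ has no fixed point. Otherwise there are $2k$ homogeneous functions on $\M(\vv,\ww)$, with character $(z_i+z_i^{-1})[k]$, whose zero scheme $Z$ has the following properties.
\begin{enumerate}
\item[(a)] Near every point of $Z$, the variety $\M(\vv,\ww)$ is analytically isomorphic to $Z\times\CC^{2k}$. At a fixed point the isomorphism is $\K\times\Cs_t$-equivariant.
\item[(b)] There is an isomorphism of algebraic varieties $Z\cong\M(\vv',\ww)$. It preserves degrees and exchanges the weights $z^\gamma$ and $z^{s_i\gamma}$.
\end{enumerate}
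\end{theorem}

\begin{theorem}\label{thm:fixed}
Let $Q$ have no loops. Then $\M(\vv,\ww)$ has a fixed point if and only if $\mu$ is a weight of $L(\lambda)$. Suppose that it does, and let $\lambda-\vv^+$ be the dominant weight in $\mathcal W\mu$.
\begin{enumerate}
\item[(a)] The variety $\M(\vv^+,\ww)$ is a cone. The germ of $\M(\vv,\ww)$ at $o$ is the product of the germ of this cone at its vertex and a smooth germ with cotangent character
\begin{equation}\label{eq:tangent}
\sum_{\gamma\in\Phi^+_\mu}(z^\gamma+z^{-\gamma})\,[k_\gamma].
\end{equation}
\item[(b)] The point $o$ is nonsingular if and only if $\mu\in\mathcal W\lambda$.
\end{enumerate}
\end{theorem}

In the next theorem $\gamma$ is a root of $Q_\sigma$, and $z^\gamma$ stands for $\prod_{i,n}z_i^{\gamma_{i,n}}$.

\begin{theorem}\label{thm:main}
Let $Q$ be any quiver and let $\nu$ be admissible.
\begin{enumerate}
\item[(a)] The $\theta$-fixed points $p^!_\sigma$ of $\M^\nu$ are indexed by the nonempty components $X_\sigma$ of $X^\nu$. There is a $\K$-equivariant isomorphism of germs $(\M^\nu,p^!_\sigma)\cong(\M_\sigma,o)$. In particular, $p_\sigma^!$ is nonsingular if and only if $X_\sigma$ is a point.
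\item[(b)] If $X_\sigma$ is a point, then as a representation of $\K\times\Cs_t$,
\[
T^*_{p^!_\sigma}\M^\nu=\sum_{\gamma\in\Phi^+_{\mu_\sigma}}\big(t^{\delta_\sigma(\gamma)}z^\gamma+t^{-\delta_\sigma(\gamma)}z^{-\gamma}\big)\,[k_\gamma].
\]
\item[(c)] If $X_\sigma=\{p\}$ and the flavor parameters are specialized to $\nu(a)$, then
\[
\lim_{a\to0}\V(z)|_p=\prod_\xi F(\xi).
\]
Here $t=q/\hbar$, and $\xi$ runs over the $\theta$-positive weights of $T^*_{p^!_\sigma}\M^\nu$.
\end{enumerate}
\end{theorem}

Setting $e^\gamma=t^{-(\mu,\gamma)/2}z^\gamma$ turns the term of \eqref{eq:tangent} for $\gamma$ into $\sum_{j=1}^{k_\gamma}(t^{1-j}e^\gamma+t^je^{-\gamma})$. This is the form used in \cite{DKL}. If $X$ is a point, $\nu$ is trivial, and $\lambda$ is minuscule, the product in (c) becomes $\prod_{\gamma\in\Phi_\mu^+}F(e^\gamma)$, as in \cite{DJ}.

\begin{remark}
Admissibility cannot be dropped. For the quiver with one vertex and one loop, with $\vv=\ww=1$ and $\nu$ trivial, both $X^\nu$ and $\M^\nu$ are $\CC^2$.
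\end{remark}

\begin{example}
Let $Q$ have two vertices joined by three edges, and take $\ww=(1,0)$ and $\vv=(1,3)$. Then $\mu=s_2s_1\lambda$ and $\Phi^+_\mu=\{\alpha_2,\ \alpha_1+3\alpha_2\}$, with $k_\gamma=3$ and $1$ respectively. So
\[
T_o^*\M=(z_2+z_2^{-1})(t^{3/2}+t^{1/2}+t^{-1/2})+(z_1z_2^3+z_1^{-1}z_2^{-3})\,t^{1/2}.
\]
Unlike in the minuscule case of \cite{KP}, the variety $\M$ is not an affine space. By (C3), it has $A_2$ singularities over the hyperplanes $x_{1,1}=x_{2,a}$.
\end{example}

\begin{example}
Let $X$ be the Hilbert scheme of two points in $\CC^2$, and let $\nu$ have weight one on the loop and weight zero on the framing. For $\sigma=(1,0)$, the quiver $Q_\sigma$ has type $A_2$, with vertices $0$ and $1$. We find $\Phi^+_{\mu_\sigma}=\{\alpha_1,\ \alpha_0+\alpha_1\}$, with $\delta_\sigma(\alpha_0)=\frac12$ and $\delta_\sigma(\alpha_1)=0$. With $t_1=t^{1/2}z$ and $t_2=t^{1/2}z^{-1}$, part (b) gives $t_1+t_2+t_1^2+t_2/t_1$. This is the familiar character at a fixed point of the Hilbert scheme.
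\end{example}

\section{Proof of Theorem~\ref{thm:refl}}\label{sec:refl}

We attach a $2\times2$ polynomial matrix to the vertex $i$. Outside of codimension two, the Coulomb branch is obtained by twisting the Coulomb branch of the rest of the quiver by this matrix. The reflection will be conjugation by a permutation matrix.

\subsection{The matrix at a vertex}

Orient all edges at $i$ towards $i$, and let $c_j$ be the number of edges from $j$ to $i$. Put $n=\vv_i$ and $n'=n-k$. Until Section~\ref{ss:Z} we make no assumption on the sign of $k$. Let
\[
P(y)=\prod_a(y-x_{i,a}),\qquad R(y)=y^{\ww_i}\prod_{j\ne i}\prod_b(y-x_{j,b})^{c_j},
\]
so that $\deg P=n$ and $\deg R=n+n'$. Define polynomials $B$ and $C$ of degree less than $n$ by
\[
B(x_{i,a})=u_{i,a},\qquad C(x_{i,a})=-R(x_{i,a})\,u_{i,a}^{-1}.
\]
By Lagrange interpolation, their coefficients $B_r$ and $C_r$ have the form $M^\pm_{\alpha_i}(f)$. Since $P$ divides $R+BC$, there is a matrix
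\[
g(y)=\begin{pmatrix}P&B\\C&D\end{pmatrix},\qquad\det g=R,
\]
with entries in $\A[y]$.

Let $\M'=\Spec\A'$ be the Coulomb branch of the quiver with $i$ deleted, and let $\mathfrak b'=\ft'/W'$ be its base. Let $\XX=\XX(\vv)$ be the scheme over $\mathfrak b'$ of all matrices $g$ with $\det g=R$, with $P$ monic of degree $n$, and with $\deg B,\deg C<n$. It is cut out by $n$ equations in the space of triples $(P,B,C)$. Its fibers over $\ft/W$ are fibers of the multiplication map of the ring $\CC[y]/(P)$, and these have dimension $n$. So $\XX$ is flat over $\ft/W$, and it is integral because its generic fiber is. By \cite[\S2(xii) and Theorem 3.20]{BFN2}, it is the Coulomb branch of the single vertex $i$, with the $x_{j,b}$ as flavor parameters. Thus $\CC[\XX]$ is a Poisson subalgebra of $\A$, and we have a Poisson map
\[
\pi:\M\to\XX .
\]

\subsection{Charts}

Call a variable $x_{j,b}$ \emph{adjacent} if $c_j>0$. At an adjacent variable, $g$ has rank at most one. Let $\Omega\subset\XX$ be the locus where $g$ vanishes at some adjacent variable.

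Take a constant row vector $\ell$ and a constant column vector $\ell'$, and put $h=\ell g\ell'$. Let $\XX_h\subset\XX$ be the open set where $h$ is nonzero at all adjacent variables. These sets cover $\XX\setminus\Omega$. Define a column vector $p=g\ell'/h$ and a row vector $p^*=\ell g$. On $\XX_h$, at every adjacent variable $x$,
\begin{equation}\label{eq:rankone}
g(x)=p(x)\,p^*(x),\qquad \ell\, p(x)=1 .
\end{equation}

\begin{lemma}\label{lem:charts}
The substitution $u_{j,b}\mapsto u_{j,b}\,p_1(x_{j,b})^{c_j}$, applied to $\A'$, defines an isomorphism
\[
\pi^{-1}(\XX_h)\cong\XX_h\times_{\mathfrak b'}\M'.
\]
Moreover, $\Omega\subset\XX$ and $\pi^{-1}(\Omega)\subset\M$ have codimension at least two.
\end{lemma}

\begin{proof}
Both coordinate rings are flat over $\CC[\ft]^W$, and the substitution identifies their fraction fields. So we may compare them over the local ring $\mathcal O$ of a prime divisor $H\subset\ft$.

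Suppose first that $H$ is not a hyperplane $x_{i,a}=x$ with $x$ adjacent. No weight joining $i$ to another vertex vanishes on $H$. So by (C3), over $\mathcal O$ the algebra $\A$ is the tensor product of $\CC[\XX]$ and $\A'$, with no substitution. For adjacent $x$ the element $P(x)=p_1(x)p_1^*(x)$ is a unit, hence so is $p_1(x)$. By (C5), the substitution is an automorphism.

Now let $H$ be given by $\xi=x_{i,a}-x=0$, where $x=x_{j,b}$ and $c=c_j>0$. Put $u=u_{i,a}$ and $u^-=\xi^cu^{-1}$. Over $\mathcal O$, the algebra $\CC[\XX]$ is obtained from the normal ring $\mathcal O[u,u^-]/(uu^--\xi^c)$ by adjoining the other $u_{i,a'}^{\pm1}$. By (C2) and (C3), $\A$ is obtained from it by adjoining $(u\,u_{j,b})^{\pm1}$ and the remaining $u_{j',b'}^{\pm1}$. As before, the substitution multiplies the remaining variables by units. So we need to show that $p_1(x)^c/u$ is a unit on $\XX_h$, and it is enough to check this on divisors.

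It is clear where $\xi\neq0$. Modulo $\xi$ we have $B(x)=u$, while $C(x)$ is a unit multiple of $u^-$. On the divisor $\xi=u^-=0$, both $u$ and $B(x)=p_1(x)p_2^*(x)$ are units, so the ratio is a unit. On the divisor $\xi=u=0$, the element $C(x)=p_2(x)p_1^*(x)$ is a unit. Hence $p_1(x)=P(x)/p_1^*(x)$ is a unit multiple of $\xi$, while $u=\xi^c/u^-$. Again the ratio is a unit.

Finally, $\Omega$ and $\pi^{-1}(\Omega)$ lie over the hyperplanes of the second kind. Over their generic points they are contained in $\{\xi=u=u^-=0\}$. The last claim follows from flatness over $\ft/W$.
\end{proof}

Let $\bar\ell,\bar\ell'$ define a second chart. By \eqref{eq:rankone}, we have $p=(\bar\ell p)\,\bar p$ at the adjacent variables. So the two charts are glued by the automorphism
\begin{equation}\label{eq:glue}
u_{j,b}\mapsto u_{j,b}\left(\frac{\bar\ell\, g(x_{j,b})\,\ell'}{\ell\, g(x_{j,b})\,\ell'}\right)^{c_j}
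\end{equation}
of type (C5). This formula does not depend on the choice of basis of $\CC^2$.

\subsection{The subvariety \texorpdfstring{$Z$}{Z}}\label{ss:Z}

Assume now that $k>0$. At a fixed point $B=C=0$, so $P$ divides $R$. This is impossible if $n'<0$. Assume that $n'\ge0$, and define $Z\subset\M$ and $Z_\XX\subset\XX$ by the equations
\begin{equation}\label{eq:Z}
B_r=C_r=0\qquad(n'\le r<n).
\end{equation}
If $y$ is given degree one, then $B$ and $C$ are homogeneous of degree $(n+n')/2$. So these $2k$ functions have character $(z_i+z_i^{-1})[k]$.

On $Z_\XX$ we have $\deg BC<\deg R$, so $D$ is monic of degree $n'$. Conversely, on $\XX(\vv')$ the lower right entry is monic of degree $n$. Hence conjugation by the permutation matrix,
\begin{equation}\label{eq:swap}
\begin{pmatrix}P&B\\C&D\end{pmatrix}\longmapsto\begin{pmatrix}D&C\\B&P\end{pmatrix},
\end{equation}
is an isomorphism of schemes $Z_\XX\cong\XX(\vv')$.

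\begin{lemma}\label{lem:bezout}
The matrix of Poisson brackets of the functions \eqref{eq:Z} is invertible along $Z_\XX$.
\end{lemma}

\begin{proof}
We claim that
\[
\{B(y),B(y')\}=\{C(y),C(y')\}=0,\qquad\{B(y),C(y')\}=\frac{P(y)D(y')-D(y)P(y')}{y-y'}.
\]
Since $k>0$, we have $\deg D<n$. So all of these expressions have degree less than $n$ in each variable, and it suffices to compare their values at $y=x_{i,a}$ and $y'=x_{i,b}$. A dot will denote the derivative in $y$. For any function $f$,
\[
\{B(y),f\}|_{y=x_{i,a}}=\{u_{i,a},f\}-\dot B(x_{i,a})\{x_{i,a},f\},
\]
and similarly for $C$. It follows that the first two brackets vanish, and that the third vanishes for $a\ne b$. For $a=b$ the third equals $(\dot R+\dot BC+B\dot C)(x_{i,a})=(\dot PD)(x_{i,a})$. This proves the claim.

On $Z_\XX$, the polynomial $\{B(y),C(y')\}$ has total degree $n+n'-1$. Its top part is the sum of the monomials $y^ry'^{r'}$ with $r+r'=n+n'-1$ and $n'\le r<n$. So the $k\times k$ matrix $\{B_r,C_{r'}\}$ is triangular with respect to the antidiagonal, with ones on the antidiagonal.
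\end{proof}

By Lemma~\ref{lem:bezout}, near $Z$ there are homogeneous vector fields dual to the functions \eqref{eq:Z}. They are combinations of the Hamiltonian fields of these functions, and they descend to $\XX$. Lemma~\ref{lem:split} now proves part (a). It also shows that near $Z$, the map $\pi$ is the product of $\pi|_Z:Z\to Z_\XX$ and the identity of $\CC^{2k}$. In particular, $Z$ is normal and of pure dimension $2|\vv'|$.

\subsection{Identification of \texorpdfstring{$Z$}{Z}}

The theories $\vv$ and $\vv'$ have the same $\M'$. The isomorphism \eqref{eq:swap} preserves $\Omega$, the charts, and the gluing maps \eqref{eq:glue}. Applying Lemma~\ref{lem:charts} to both $\vv$ and $\vv'$ therefore gives
\begin{equation}\label{eq:bigopen}
Z\setminus\pi^{-1}(\Omega)\;\cong\;\M(\vv',\ww)\setminus\pi^{-1}(\Omega).
\end{equation}
On the right we have removed a set of codimension at least two. We claim that the same is true on the left.

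Let $J\subset\M$ be the closed set where the local fiber dimension of $\pi$ exceeds $\dim\M-\dim\XX$. By Lemma~\ref{lem:charts}, $\pi$ is flat outside $\pi^{-1}(\Omega)$, so $J$ has codimension at least two. The product structure gives $J=(J\cap Z)\times\CC^{2k}$ near $Z$. Hence $J\cap Z$ has codimension at least two in $Z$. On $Z\setminus J$, the fibers of $\pi$ have dimension at most $\dim Z-\dim Z_\XX$. Since $\Omega\cap Z_\XX$ has codimension at least two in $Z_\XX\cong\XX(\vv')$, the claim follows.

Both $Z$ and $\M(\vv',\ww)$ are normal and affine. So \eqref{eq:bigopen} extends to an isomorphism $Z\cong\M(\vv',\ww)$.

It remains to compare the gradings. The map \eqref{eq:swap} preserves degrees and inverts $z_i$. In the chart $h=D$, the coordinate $u'_{j,b}$ of $\M(\vv',\ww)$ corresponds to $u_{j,b}\,(B/D)(x_{j,b})^{c_j}$. This function has weight $z_jz_i^{c_j}=z^{s_i\alpha_j}$ and degree $\deg u_{j,b}+c_jk/2$. The latter equals $\deg u'_{j,b}$, because the edges to $i$ contribute $-c_jn/2$ to $\deg u_{j,b}$ and $-c_jn'/2$ to $\deg u'_{j,b}$. This completes the proof of Theorem~\ref{thm:refl}.

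\section{Proof of Theorem~\ref{thm:fixed}}\label{sec:fixed}

\subsection{Reduction to dominant weights}

Suppose that $k=-(\mu,\alpha_i)>0$. If $k>\vv_i$, then there is no fixed point, and $\mu$ is not a weight of $L(\lambda)$ because $s_i\mu\not\le\lambda$. Otherwise, Theorem~\ref{thm:refl} shows that a fixed point exists for $\mu$ if and only if one exists for $s_i\mu$. The two germs differ by a smooth factor with cotangent character $(z_i+z_i^{-1})[k]$.

Since $s_i$ permutes the positive real roots other than $\alpha_i$, we have
\begin{equation}\label{eq:inversions}
\Phi^+_\mu=\{\alpha_i\}\sqcup s_i\Phi^+_{s_i\mu},
\end{equation}
and this decomposition preserves the numbers $k_\gamma$. The set $\Phi_\mu^+$ is empty for dominant $\mu$. By induction on $|\vv|$, it suffices to prove the theorem for dominant $\mu$.

\subsection{Existence of the fixed point}

By \cite[Proposition 11.2]{Kac}, a dominant $\mu$ is a weight of $L(\lambda)$ if and only if each connected component of the support of $\vv$ has a framed vertex. If this fails, there is no fixed point by Lemma~\ref{lem:unique}. Suppose that it holds.

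By (C2), twice the degree of $M_\gamma^\pm(1)$ is
\begin{equation}\label{eq:degree}
\ww\cdot\gamma-(\gamma,\vv-\gamma)=(\mu,\gamma)+(\gamma,\gamma).
\end{equation}
Put $\zeta_i=\gamma_i/\vv_i\in[0,1]$ on the support of $\vv$. Then \eqref{eq:degree} equals
\[
\sum_i(\mu,\alpha_i)\,\vv_i\zeta_i(1-\zeta_i)+\sum_i\ww_i\vv_i\zeta_i^2+\sum_e\vv_{e'}\vv_{e''}(\zeta_{e'}-\zeta_{e''})^2 ,
\]
as one sees by expanding. All terms are nonnegative. If they all vanish, then $\zeta$ is constant on each component and zero at the framed vertices, so $\gamma=0$. By (C4), $\A$ is generated in positive degrees. So $\M$ is a cone and its vertex is a fixed point. This proves the existence criterion and part (a), for all $\mu$.

\subsection{Singularity of the cone}

For part (b), we must show that the vertex $o$ is singular if $\mu$ is dominant and $\vv\ne0$. Suppose that it is not. The Poisson bracket is then a nondegenerate pairing of degree $-1$ on $T_o^*\M$. All degrees are at least $\frac12$, so they all equal $\frac12$. For $\gamma=r\alpha_i$ with $r\ge1$, the number \eqref{eq:degree} is at least $2$. By (C4), no weight of $T_o^*\M$ lies in $\ZZ\alpha_i$, for any $i$. The fixed locus of the subtorus $\{z_i=1\}\subset\K$ is a cone with zero tangent space at $o$, so it is $\{o\}$.

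On the other hand, since $\mu\neq\lambda$, there is an $i$ such that $\mu+\alpha_i$ is a weight of $L(\lambda)$. Let $\xx\in\ft$ have $x_{i,1}=1$ and all other coordinates zero. By (C3), the local model of $\M$ over $\xx$ is $T^*\Cs\times\M(\vv-\alpha_i,\ww)$. The subtorus $\{z_i=1\}$ acts trivially on the first factor. The second factor has a fixed point by the existence criterion. So the subtorus has fixed points over $\xx\neq0$. This contradiction completes the proof of Theorem~\ref{thm:fixed}.

\section{Proof of Theorem~\ref{thm:main}, part 1}\label{sec:res}

In this section we prove parts (a) and (b). For (a) we deform $\M^\nu$ inside $\Y$. This family is a twistor deformation in the sense of Kaledin \cite{Kal}. The deformation breaks the grading, so for (b) we use a degeneration which preserves it.

\subsection{The fixed points}

The family $\Y$ is locally trivial. Indeed, given $y\in\Y$, choose a $\K$-homogeneous $f\in\tilde\A_n$ with $n>0$ which does not vanish at $y$. The vector field $\partial=\{\,\cdot\,,f\}/(nf)$ is defined on $\Y$ near $y$, commutes with $\K$, and satisfies $\partial m=1$. By Lemma~\ref{lem:split},
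\begin{equation}\label{eq:twistor}
(\Y,y)\cong(\Y_{m(y)},y)\times(\CC,0),
\end{equation}
compatibly with the action of $\K$.

Next consider $\xx=(x,c)\in\tilde\ft$ with $c\ne0$, and let $L\times\Cs$ be its centralizer. Let $\sigma$ be the cocharacter whose entries are the integer parts of the real parts of the $x_{i,a}/c$. We may assume that it is dominant. Every root or weight which vanishes on $\xx$ also vanishes on $\kappa=(\sigma,1)$. So $\kappa$ is central in $L\times\Cs$ and acts trivially on $N^\xx$. In the coordinates $x-m\sigma$ we get
\begin{equation}\label{eq:local}
\A(L\times\Cs,N^\xx)=\A(L,N^\xx)[m,u^{\pm\kappa}].
\end{equation}
By (C3), the variety $\Y_c$ along its fiber over $\xx$ is \'etale locally isomorphic to the Coulomb branch of $(L,N^\xx)$ along its fiber over $x-c\sigma$. By Lemma~\ref{lem:unique} and Theorem~\ref{thm:fixed}, this fiber contains a $\theta$-fixed point exactly when $x=c\sigma$ and $X_\sigma\neq\emptyset$. That point is unique, and the germ of $\Y_c$ there is $(\M_\sigma,o)$.

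By (C4), the $\theta$-fixed subscheme of $\Spec\tilde\A_0$ is a closed subscheme of $\tilde\ft/W$. By the previous paragraph and Lemma~\ref{lem:unique}, it is supported on the origin and finitely many of the lines $\CC\kappa$. So it is finite over the $m$-line. Since $\Y\to\Spec\tilde\A_0$ is projective, the fixed locus $\Y^\theta$ is proper over the $m$-line.

The fibers of $\Y^\theta$ over $c\ne0$ are finite. By \eqref{eq:twistor}, the map $\Y^\theta\to\CC$ is therefore a local homeomorphism. Being proper, it is a trivial covering. Its sheets are indexed by the $\sigma$ with $X_\sigma\ne\emptyset$. We define $p^!_\sigma$ to be the point of the sheet $\sigma$ over $0$. By \eqref{eq:twistor}, the germ of $\Y_0$ at this point is $(\M_\sigma,o)$. Together with Theorem~\ref{thm:fixed}(b), this proves part (a).

\subsection{A degeneration}

Fix $\sigma$, and put $L=L_\sigma$ and $\A_L=\A(L\times\Cs,N_\sigma)$. For a cocharacter $\eta$ of $T\times\Cs$, let $\phi(\eta)=\sum\sigma_{i,a}\eta_{i,a}$. This function is nonnegative on the positive coroots of $G$, and among coroots it vanishes exactly on those of $L$.

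For $f\in\tilde\A$, let $\ord f$ be the largest value of $\phi$ on the exponents of $f$. Let $\init f$ be the sum of the terms of $f$ where this value is attained. Both operations respect products. Define an automorphism $\tau$ of $\bigoplus_\eta\CC(\tilde\ft)u^\eta$ over $\CC(\tilde\ft)$ by
\[
\tau(u^\eta)=u^\eta\prod_{\rho(\kappa)<0}\rho^{-\rho(\eta)}\prod_{\beta(\sigma)>0}\beta^{-\beta(\eta)} .
\]
It commutes with $W_L$. By (C2), we have $\tau^{-1}\init r_\kappa(1)=u^\kappa$.

\begin{lemma}\label{lem:initial}
The elements $\tau^{-1}\init f$, for $f\in\tilde\A$, lie in $\A_L$. Together with $u^{-\kappa}$ they generate $\A_L$.
\end{lemma}

\begin{proof}
These elements are $W_L$-invariant, so we may check the first claim at each prime divisor $H\subset\tilde\ft$. Only weight and root hyperplanes matter. No hyperplane is of both kinds, because $\nu$ is admissible.

Suppose that $\kappa\in H$. By (C3), the algebras $\tilde\A$ and $\A_L$ have the same localization at $H$. It is graded by $\phi$, so it contains $\init f$. The map $\tau$ multiplies each $u^\eta$ by a unit at $H$, compatibly with the reflection in $H$ if there is one. So it only changes the dressings of the minuscule generators, and it preserves the localization.

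Suppose that $\kappa\notin H$. We must show that the coefficients of $\tau^{-1}\init f$ are regular at $H$. If $H$ is a weight hyperplane, then the coefficient of $u^\eta$ in $f$ is divisible by $\prod\rho^{\max(0,-\rho(\eta))}$, where the product is over the weights vanishing on $H$. This absorbs any pole created by $\tau^{-1}$. Now let $H=\{\beta=0\}$ with $\beta(\sigma)>0$. An exponent $\eta$ of $\init f$ is the highest exponent of $f$ in $\eta+\ZZ\beta^\vee$. By (C3) and (C2) for the Levi subgroup of $\beta$, its coefficient has a pole of order at most $\beta(\eta)$ at $H$. This pole is cancelled by $\tau^{-1}$.

For the second claim, let $\eta$ be $L$-dominant and let $f$ be invariant under its stabilizer in $W_L$. For large $n$, the cocharacter $\eta+n\kappa$ is dominant. On every root and weight which is nonzero at $\kappa$, it has the same sign as $\kappa$. Comparing the formulas (C2) for $G$ and $L$ shows that
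\[
u^{-n\kappa}\,\tau^{-1}\init r_{\eta+n\kappa}(f)
\]
is an element of $\A_L$ which differs from $r^L_\eta(f)$ by terms that are lower in the dominance order of $L$. Induction on this order finishes the proof.
\end{proof}

Consider the Rees algebra $\bigoplus_{n\in\ZZ}\{f:\ord f\le n\}\,\epsilon^n\subset\tilde\A[\epsilon^{\pm1}]$. Its $n$th summand is spanned by the $r_\eta(f)\epsilon^n$ with $\phi(\eta)\le n$. Since $\phi$ is additive and increasing for the dominance order, the last assertion of (C2) shows that this algebra is finitely generated.

Invert $r_\kappa(1)\epsilon^{\phi(\kappa)}$, and let $\mathcal R$ be the part of degree zero for the grading $\tilde\A=\bigoplus\tilde\A_n$. This is a finitely generated domain containing $\epsilon$ and $\CC[\tilde\ft]^W$. It has the following properties.
\begin{itemize}
\item Each fiber of $\Spec\mathcal R$ over $\epsilon\ne0$ is the open subset $\{r_\kappa(1)\neq0\}$ of $\Y$.
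\item By Lemma~\ref{lem:initial} and \eqref{eq:local}, the fiber over $\epsilon=0$ is $\M_\sigma\times\CC$, where $m$ is the coordinate on $\CC$.
\item The torus $\K\times\Cs_t$ acts on $\mathcal R$ and fixes $\epsilon$.
\end{itemize}
For a cocharacter $\eta$ of $T$, we compute from \eqref{eq:delta} that
\[
\deg\tau(u^\eta)=\tfrac12\sum_{\rho(\kappa)=0}\rho(\eta)+\delta_\sigma(\eta).
\]
The first term is the degree of $u^\eta$ in the theory $(L,N_\sigma)$. So the induced action on $\M_\sigma$ is the standard one, composed with $z^\gamma\mapsto t^{\delta_\sigma(\gamma)}z^\gamma$.

\subsection{The tangent weights}

Suppose that $X_\sigma$ is a point. By Theorem~\ref{thm:fixed}, $\M_\sigma$ is smooth at $o$, and $\theta$ has no zero weights there. Hence $(\epsilon,m):\Spec\mathcal R\to\CC^2$ is smooth near $(o,0)$, and the $\theta$-fixed locus is \'etale over $\CC^2$ near this point.

For $\epsilon\ne0$, this local surface lies in one of the sheets of $\Y^\theta$. A sheet $\sigma'$ maps to the line $m(\sigma',1)$ in $\tilde\ft/W$. For $\epsilon=0$ the surface maps to the line $m(\sigma,1)$. By continuity, the sheet is $\sigma$.

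Thus the part of the surface where $m=0$ is a curve which joins $o\in\M_\sigma$ to $p^!_\sigma\in\M^\nu$. It is \'etale over the $\epsilon$-line, so it is fixed pointwise by $\K\times\Cs_t$. The character of the relative cotangent space is constant along it. At $\epsilon=0$, this character is \eqref{eq:tangent} for $\mu_\sigma$, with $z^\gamma$ replaced by $t^{\delta_\sigma(\gamma)}z^\gamma$. This proves part (b).

\section{Proof of Theorem~\ref{thm:main}, part 2}\label{sec:vertex}

It remains to prove part (c). We show that the vertex function of a point satisfies the recursion which Theorem~\ref{thm:refl} gives for tangent spaces. Put
\[
\Pi_k(z)=\prod_{j=0}^{k-1}F(t^{k/2-j}z).
\]

\subsection{A transformation formula}

Take variables $y_1,\dots,y_{n+n'}$, a subset $S$ of the indices with $|S|=n$, and $\tilde d\in\ZZ^{n+n'}$. Let $\bar S$ be the complement of $S$. Define
\begin{equation}\label{eq:Sigma}
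\Sigma_S(z;y,\tilde d)=\sum_{d\in\ZZ^S}z^{|d|}\,\frac{\prod_{a\in S}\prod_{c}\{x_a/y_c\}_{d_a-\tilde d_c}}{\prod_{a,b\in S}\{x_a/x_b\}_{d_a-d_b}}\Bigg|_{x_a=y_a},
\end{equation}
where $|d|$ is the sum of the entries of $d$. Only the terms with all $d_a\ge\tilde d_a$ are nonzero. The next lemma is a form of the transformation in \cite{LSW,HYY,OS}. We include a proof in our normalization.

\begin{lemma}\label{lem:transf}
If $k=n-n'\ge0$, then $\Sigma_S(z;y,\tilde d)=z^{|\tilde d|}\,\Pi_k(z)\,\Sigma_{\bar S}(z;y^{-1},-\tilde d)$.
\end{lemma}

\begin{proof}
Put $H_S(z;y)=\Sigma_S(z;y,0)$. By \eqref{eq:braces},
\begin{equation}\label{eq:untwist}
\Sigma_S(z;y,\tilde d)=H_S(z;q^{\tilde d}y)\prod_{a\in S}z^{\tilde d_a}\prod_{a\in S,\,c\in\bar S}\{y_a/y_c\}_{\tilde d_a-\tilde d_c}.
\end{equation}
So it suffices to prove that $H_S(z;y)=\Pi_k(z)H_{\bar S}(z;y^{-1})$. The term of $H_S$ indexed by $d\in\NN^S$ is
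\begin{equation}\label{eq:term}
z^{|d|}\prod_{a,b\in S}\{q^{d_a-d_b}y_a/y_b\}_{d_b}\prod_{a\in S,\,c\in\bar S}\{y_a/y_c\}_{d_a}.
\end{equation}

We first show that $H_S$ has no poles at $y_a/y_b\in q^\ZZ$ for $a,b\in S$. Consider a coefficient of \eqref{eq:Sigma} before the substitution $x_a=y_a$, summed over a large symmetric finite set of $d$. It is symmetric in $x$ and has at most simple poles at $x_a=x_b$, so it has none there. It has no poles at $x_a=y_c$ either. Hence $\Sigma_S$ is regular along $y_a=y_b$ for every $\tilde d$, and our claim follows from \eqref{eq:untwist}.

Thus both sides have only simple poles, at $y_c=q^ly_a$ with $a\in S$, $c\in\bar S$, and $l\ge1$. Let $S'$ be obtained from $S$ by replacing $a$ with $c$. The terms of $H_S$ with this pole are those with $d_a\ge l$. By the first identity in \eqref{eq:braces}, the residue of $H_S$ is $H_{S'}$ times the residue of the single term with $d_a=l$ and all other entries zero. That term is
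\[
z^l\{1\}_l\{y_a/y_c\}_l\prod_{b\in S\setminus a}\{y_b/y_a\}_{-l}^{-1}\prod_{c'\in\bar S\setminus c}\{y_a/y_{c'}\}_l .
\]
Likewise, the residue of $H_{\bar S}(z;y^{-1})$ is $H_{\overline{S'}}(z;y^{-1})$ times the residue of
\[
z^l\{1\}_l\{y_a/y_c\}_l\prod_{b\in S\setminus a}\{y_b/y_c\}_{l}\prod_{c'\in\bar S\setminus c}\{y_c/y_{c'}\}_{-l}^{-1}.
\]
Since $\{x\}_{-l}^{-1}=\{q^{-l}x\}_l$, these two terms have the same residue. By induction on the power of $z$, each coefficient of $H_S(z;y)-\Pi_k(z)H_{\bar S}(z;y^{-1})$ is a Laurent polynomial in $y$. It is bounded as any $y_c$ tends to $0$ or $\infty$, so it is constant.

To find the constant, take $S=\{1,\dots,n\}$ and $y_1\ll\dots\ll y_{n+n'}$. By \eqref{eq:term} and \eqref{eq:braces},
\[
H_S(z;y)\to\prod_{b=1}^nF(t^{b-k/2}z),\qquad H_{\bar S}(z;y^{-1})\to\prod_{b=1}^{n'}F(t^{b+k/2}z).
\]
The ratio is $\Pi_k(z)$, so the constant is zero.
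\end{proof}

\subsection{Zero-dimensional varieties}

We first recall the abelianized form of the localization formula; compare \cite{AO,CK}. Take any stability condition for which $G$ acts freely on $(T^*N)^{ss}$, and let $Y=(T^*N)^{ss}/G$. This variety is smooth. Its $\mathsf T$-fixed locus is proper, because $\mathsf T$ contains the scaling of $T^*N$. If the quiver variety in $Y$ is a point, then
\begin{equation}\label{eq:abel}
\V(z)=\sum_{d}z^d\,\chi\Bigg(Y,\ \Lambda_{-1}(\hbar\fg)\,\frac{\prod_\rho\{\rho\}_{\rho(d)}}{\prod_\beta\{\beta\}_{\beta(d)}}\Bigg).
\end{equation}
Here $d$ runs over the cocharacters of $T$. Weights and roots are read as monomials in the Chern roots and flavor parameters, and each $W$-orbit of $d$ is summed before taking $\chi$.

To see this, let subscripts denote weights with respect to $d$, and let $P_d$ be the parabolic subgroup with Lie algebra $\fg_{\ge0}$. The $\Cs_q$-fixed quasimaps of splitting type $d$ form, with their virtual class, the zero locus of a section of $\hbar^{-1}\fg_{\ge0}$ on $(T^*N)^{ss}_{\ge0}/P_d$. This smooth variety sits in the flag bundle $(T^*N)^{ss}/P_d\to Y$, with normal bundle $(T^*N)_{<0}$. Now push forward to $Y$. The two Koszul complexes and the Weyl denominator give the factors of \eqref{eq:abel} which do not involve $q$. The virtual normal bundle and the symmetrizing twist give the rest.

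\begin{proposition}\label{prop:point}
Let $Q$ have no loops and let $\mu\in\mathcal W\lambda$. Then $\V(z)=\prod_{\gamma\in\Phi^+_\mu}\Pi_{k_\gamma}(z^\gamma)$.
\end{proposition}

\begin{proof}
If $\vv=0$, both sides equal $1$. Otherwise choose $i$ with $k=-(\mu,\alpha_i)>0$, and use the notation $\vv'$, $n$, $n'$, $c_j$ of Section~\ref{sec:refl}. Let $\V'$ be the vertex function for $\vv'$, and put $z'^{\gamma}=z^{s_i\gamma}$. By \eqref{eq:inversions} and induction, it suffices to show that
\begin{equation}\label{eq:recursion}
\V(z)=\Pi_k(z_i)\,\V'(z').
\end{equation}

Let $\tilde V=W_i\oplus\bigoplus_{e''=i}V_{e'}$, with its flavor weights. It has rank $n+n'$. The maps at the vertex $i$ form a pair $\mathsf a:\tilde V\to V_i$ and $\mathsf b:V_i\to\tilde V$. Let $\mathcal B$ be the smooth moduli space of the following data: the maps not involving $i$, and an element $\varphi\in\hbar^{-1}\End\tilde V$, which together generate $\bigoplus_{j\ne i}V_j$ from the framing. A point of $T^*N$ is $\theta$-stable exactly when $\mathsf a$ is surjective and $\varphi=\mathsf b\mathsf a$ defines a point of $\mathcal B$.

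For $\vv'$, consider also the stability $\theta'$ obtained by making $\theta_i$ small and negative. A point is $\theta'$-stable exactly when $\mathsf b'$ is injective and $\mathsf b'\mathsf a'$ defines a point of $\mathcal B$. We claim that $\theta$ and $\theta'$ have the same stable points in the zero locus of the moment map for $\vv'$. Suppose that $\mathsf b'\mathsf a'$ defines a point of $\mathcal B$. If $\mathsf a'$ is not surjective, replace $V_i'$ by the image of $\mathsf a'$. If $\mathsf a'$ is surjective but $\mathsf b'$ is not injective, replace $V_i'$ by $V_i'/\ker\mathsf b'$. In either case we get a point of $X(\vv'-r\alpha_i,\ww)$ with $r>0$. But this variety has dimension $-2rk-2r^2<0$. The claim follows. So the two stability conditions have the same quasimaps, and we may compute $\V'$ by \eqref{eq:abel} on the quotient $Y'$ for $\theta'$. We let $\hbar^{-1}$ scale $\mathsf b$ and $\mathsf a'$.

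Let $\mathrm{Gr}\to\mathcal B$ be the Grassmann bundle of exact sequences $0\to V_i'\to\tilde V\to V_i\to0$. Both $Y$ and $Y'$ embed in it. The first is defined by $\varphi(V_i')=0$ and has normal bundle $\hbar^{-1}\Hom(V_i',\tilde V)$. The second is defined by $\varphi(\tilde V)\subset V_i'$ and has normal bundle $\hbar^{-1}\Hom(\tilde V,V_i)$. In $K$-theory,
\[
\Hom(V_i',\tilde V)+\End V_i=\Hom(\tilde V,V_i)+\End V_i'.
\]
So the two classes $\Lambda_{-1}(\hbar\fg)$ have the same pushforward to $\mathrm{Gr}$.

Now push both formulas \eqref{eq:abel} forward to $\mathcal B$. This gives a sum over subsets $S$ of the Chern roots $y_c$ of $\tilde V$, in which $V_i$ has roots $y_S$ and $V_i'$ has roots $y_{\bar S}$. Fix $S$ and the components of $d$ away from $i$. These components determine the degrees $\tilde d$ of the $y_c$. The two contributions differ only in the sums over the components of $d$ at $i$, which are
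\[
\Sigma_S(z_i;y,\tilde d)\qquad\text{and}\qquad\Sigma_{\bar S}(1/z_i';y^{-1},-\tilde d).
\]
We have $z_i'=z_i^{-1}$, $z_j'=z_jz_i^{c_j}$, and $|\tilde d|=\sum_jc_j|d_j|$. So Lemma~\ref{lem:transf} gives \eqref{eq:recursion}.
\end{proof}

\subsection{Matching with tangent weights}

Let $X_\sigma=\{p\}$. We compute $\V|_p$ by localization with respect to $\nu$ and $\Cs_q$, as in \cite[\S7.3]{Ok}. The fixed quasimaps with value $p$ at $\infty$ are the $\Cs_q$-fixed quasimaps to $X_\sigma$. The Chern roots of $N_\sigma-\operatorname{Lie}L_\sigma$ give the localization formula for the vertex function of $X_\sigma$. Every other Chern root of $N-\fg$ carries a nonzero power $a^{\rho(\kappa)}$ or $a^{\beta(\sigma)}$. By \eqref{eq:braces} and \eqref{eq:delta}, their total contribution in degree $d$ tends to $t^{\delta_\sigma(d)}$ as $a\to0$.

Since $Q_\sigma$ has no loops, Proposition~\ref{prop:point} applies to $X_\sigma$. We obtain
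\[
\lim_{a\to0}\V(z)|_p=\prod_{\gamma\in\Phi^+_{\mu_\sigma}}\ \prod_{j=0}^{k_\gamma-1}F\big(t^{\delta_\sigma(\gamma)+k_\gamma/2-j}z^\gamma\big).
\]
By part (b), the arguments of $F$ are exactly the $\theta$-positive weights of $T^*_{p^!_\sigma}\M^\nu$. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
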